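\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{myth}{\bf Theorem}
\newtheorem{myle}[myth]{\bf Lemma}
\newtheorem{mydef}{\bf Definition}

\newcommand{\mN}{\mathcal{N}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bc}{\boldsymbol c}
\newcommand{\Cex}{C_{\text{exact}}}
\newcommand{\Ctl}{C_{\text{TL}}}

\begin{document}
\title{Exact Broadcast Repair in Wireless Distributed Storage Systems: Codes and Bounds for the Whole Tradeoff Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When $r$ nodes of a wireless distributed storage system fail, each of $d$ helpers can broadcast a single message to all the newcomers. The resulting tradeoff between storage and bandwidth is known for functional repair. For exact repair, little is known away from its two ends. This paper constructs exact-repair codes, called \emph{twisted layered codes}, for the whole curve. They exist whenever $n=d+r$ and the file must be retrievable from any $k$ nodes, $r<k\le d$. The family is indexed by an integer $w$, and it includes both the layered codes for one failure and the parameters of the minimum-bandwidth cooperative regenerating codes. For $d=k$, we compare it with an upper bound that holds for all codes, linear or not, and that follows from a recent inequality of Tian. The minimum redundancy is thereby determined within a factor $1-4r/n$ at every point of the curve, and within a factor $1-(wr/n)^2$ at the $w$-th operating point. It is determined exactly on a segment of the functional-repair curve. For $r=2$ and every even $k$, it is also determined exactly at the point $w=3$, which is off the functional-repair curve already for $k=6$.
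\end{abstract}

\section{Introduction}

A distributed storage system (DSS) spreads a file over $n$ nodes so that any $k$ of them suffice to retrieve it. A failed node is replaced by a \emph{newcomer}, which obtains data from $d$ surviving nodes called \emph{helpers}. Dimakis \emph{et al.}~\cite{dimakis} found the tradeoff between storage and repair traffic under \emph{functional repair}, where the newcomer may store something different from what was lost. Under \emph{exact repair} the lost content itself must be restored. The code then never changes, which simplifies the system but makes the tradeoff much harder to find.

For one failure at a time, exact repair has been studied at length. Its tradeoff differs from the functional one~\cite{tian433}. For $d=k$, the best codes are the layered codes~\cite{layered} and the determinant codes~\cite{determinant}, and these have been generalized to $k<d$ in~\cite{cascade,moulin}. For $d=k$ they were first shown to be optimal among linear codes~\cite{prakash,duursma}. Tian~\cite{tian26} recently proved that they are optimal among all codes.

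Traffic can be saved by repairing $r$ nodes together. In \emph{cooperative repair}~\cite{shumhu}, the newcomers download separately and then exchange data. Hu, Sung and Chan~\cite{hsc} observed that in a wireless distributed storage system (WDSS) every newcomer hears every helper. They proposed \emph{broadcast repair} and derived its functional-repair tradeoff. Their model is equivalent to the centralized repair model of~\cite{rawat,zw17}. They closed by asking for exact-repair codes along the whole curve.

The works closest to ours address parts of this question. The minimum-storage point is attained by exact repair~\cite{yebarg,rawat}. At the other end, the minimum-bandwidth cooperative regenerating (MBCR) codes~\cite{mbcr} can be used for broadcast repair. Zorgui and Wang~\cite{zw17} showed that much of the functional-repair curve is not attainable when $r$ divides $k$ and $d$, and $k>2r$. In the interior, two families are available for $d=k$. One consists of layered codes whose layers correct $r$ erasures~\cite{zw18}, and one of its members lies on the functional-repair curve. The other consists of determinant codes with a joint repair procedure~\cite{determinant}. To our knowledge, for $r\ge2$ the exact-repair capacity has not been determined at any point where it is smaller than the functional-repair capacity.

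As an example, take $n=8$, $k=d=6$ and $r=2$. Let each node store $36$ packets and each helper broadcast $20$. Functional repair supports a file of $184$ packets. Space sharing among the exact-repair codes above supports $170.4$. We will construct a code that stores $176$ packets and show that no exact-repair code can store more.

Our construction starts from a layered code, in which every set of $w$ nodes shares a parity check. Such a code breaks down when two failed nodes belong to the same set. The remedy of~\cite{zw18} is to strengthen every layer, although for large $n$ and small $w$ few layers contain two failed nodes. We instead put redundancy inside each node, and mix it into the parity checks differently at different nodes. The amount is chosen so that, for every failure pattern, the checks touching the failed nodes form a square invertible system. The resulting code has storage and bandwidth
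\[
\alpha=\binom nw-\binom dw,\qquad
\beta=\binom nw-2\binom dw+\binom{d-r}{w},
\]
and file size $k\alpha-r\binom kw$. For $d=k$ we prove that these codes are nearly optimal everywhere, optimal to second order in $r/n$ at their operating points when $w$ is fixed, and exactly optimal in several cases.

It should be noted that we do not determine the capacity exactly at every point. Also, our codes use all surviving nodes as helpers, and our upper bound is for $d=k$. The entropy inequality behind that bound is due to Tian~\cite{tian26}. The construction borrows its layers from~\cite{layered}, and its use of alternating forms from~\cite{determinant,moulin}. What is new is the construction itself and the resulting estimates of the capacity.

Section~\ref{sec:model} describes the model. Section~\ref{sec:upper} gives the upper bound, and Section~\ref{sec:codes} constructs the codes. Section~\ref{sec:tight} shows how closely the two agree. Section~\ref{sec:compare} compares the new codes with existing ones, and Section~\ref{sec:conclu} concludes the paper.

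\section{System Model and Exact Broadcast Repair}\label{sec:model}

The storage nodes are indexed by $\mN\triangleq\{1,\dots,n\}$. The file is a uniformly distributed finite random variable of entropy $B$. Node $i$ stores a function $W_i$ of the file, with $H(W_i)\le\alpha$. As in~\cite{hsc}, the helpers transmit on orthogonal channels and every newcomer receives every transmission without error.

\begin{mydef}
An exact-repair code with parameters $(B,\alpha,\beta)$ satisfies the following two conditions.
\begin{enumerate}
\item The contents of any $k$ nodes determine the file.
\item For any set $\mR$ of $r$ failed nodes and any set $\mH$ of $d$ other nodes, each $h\in\mH$ can broadcast a function of $W_h$, of entropy at most $\beta$, such that the $d$ broadcasts determine $W_i$ for all $i\in\mR$.
\end{enumerate}
\end{mydef}

The functions need not be linear, and the broadcasts may depend on $\mR$ and $\mH$. The repair-transmission bandwidth of~\cite{hsc} is $\tau=d\beta/r$. Every repair restores the original state, so the number of repair rounds plays no role.

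\begin{mydef}
The exact-repair storage capacity $\Cex(\alpha,\beta)$ is the supremum of $B/\ell$ over all $\ell>0$ and all exact-repair codes with parameters $(B,\ell\alpha,\ell\beta)$. The minimum redundancy is $n\alpha-\Cex(\alpha,\beta)$.
\end{mydef}

The case $r\ge k$ is trivial~\cite{hsc}. Throughout the paper we assume
\begin{equation}
r<k\le d,\qquad n=d+r .
\end{equation}
In a larger system, any $d+r$ nodes form a system of this kind. Our upper bounds therefore remain valid there, with $n$ replaced by $d+r$.

When $r$ divides $k$, the functional-repair capacity is~\cite{hsc}
\begin{equation}\label{eq:functional}
\sum_{j=1}^{k/r}\min\{r\alpha,\,(d-(j-1)r)\beta\}.
\end{equation}
For $d=k$ and any $r$, we will use the cut-set bound
\begin{equation}\label{eq:cutset}
\Cex(\alpha,\beta)\le\min\{k\alpha,\ (k-r)\alpha+r\beta\}.
\end{equation}
The second term arises because the contents of $k-r$ helpers and the broadcasts of the other $r$ helpers determine the contents of $k$ nodes. Our notation is collected in Table~\ref{tab:notation}. We use the convention $\binom ab=0$ for $0\le a<b$.

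\begin{table}[htbp]
\renewcommand{\arraystretch}{1.2}
\caption{Notation summary}\label{tab:notation}
\centering
\begin{tabular}{|c|l|}
\hline
Symbol & Definition\\ \hline
$n,\ k$ & number of nodes, and number needed to retrieve the file\\ \hline
$r,\ d$ & number of newcomers, and number of helpers\\ \hline
$B,\ \alpha,\ \beta$ & file size, storage per node, and broadcast size per helper\\ \hline
$\mR,\ \mH$ & set of failed nodes, and set of helpers\\ \hline
$w,\ T$ & layer size, and a layer (a $w$-subset of $\mN$)\\ \hline
$s$ & index of an upper bound\\ \hline
\end{tabular}
\end{table}

\section{Upper Bound of the Storage Capacity}\label{sec:upper}

In this section $d=k$. We treat groups of $r$ nodes as single nodes and apply Tian's inequality, which is stated and proved as Lemma~\ref{le:tian} in Appendix~\ref{app:tian}. That inequality does not charge for the repair of the first node in its ordering. This allows us to handle the case where $r$ does not divide $n$.

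Write $n=t+(g-1)r$ with $1\le t\le r$. Partition $\mN$ into groups $\mG_1,\dots,\mG_g$, where $|\mG_1|=t$ and all other groups have size $r$. Define
\begin{equation}\label{eq:N}
N\triangleq\sum_{1\le i<j\le g}|\mG_i|=\frac{n(n-r)+t(r-t)}{2r}.
\end{equation}

\begin{myth}\label{th:upper}
Let $d=k$. For every integer $s\ge1$,
\begin{equation}\label{eq:upper}
\binom{s+1}{2}\Cex(\alpha,\beta)\le\binom s2 n\alpha+N\beta .
\end{equation}
\end{myth}

\begin{proof}
Consider any code with parameters $(B,\alpha,\beta)$. Let $Z_i$ be the contents of group $\mG_i$. For $j\ge2$, the group $\mG_j$ is a legitimate failure set, and its helpers are all the other nodes. For $i<j$, let $S_{ij}$ collect the broadcasts of the nodes of $\mG_i$ in this repair. Then $S_{ij}$ is a function of $Z_i$, and $H(S_{ij})\le|\mG_i|\beta$.

For $j\ge 2$, the broadcasts of the later groups are functions of $Z_{j+1},\dots,Z_g$. Hence these variables and $S_{1j},\dots,S_{j-1,j}$ determine $Z_j$. For $j=1$, the later groups contain $n-t\ge k$ nodes, so they determine $Z_1$. Lemma~\ref{le:tian} therefore applies. Since $H(Z_1,\dots,Z_g)=B$, $\sum_iH(Z_i)\le n\alpha$ and $\sum_{i<j}H(S_{ij})\le N\beta$, it gives~\eqref{eq:upper} with $B$ in place of $\Cex(\alpha,\beta)$. The inequality is homogeneous, so it passes to the capacity.
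\end{proof}

\section{Achievability by Twisted Layered Codes}\label{sec:codes}

In this section $k\le d$ is arbitrary. For $2\le w\le d+1$, define
\begin{equation}\label{eq:params}
\begin{split}
\alpha_w&\triangleq\binom nw-\binom dw,\\
\beta_w&\triangleq\binom nw-2\binom dw+\binom{d-r}{w},\\
B_w&\triangleq k\alpha_w-r\binom kw .
\end{split}
\end{equation}
A \emph{layer} is a $w$-subset of $\mN$. Thus $\alpha_w$ is the number of layers that meet a given $r$-set, and $\beta_w$ is the number that meet both of two disjoint $r$-sets. We first describe what a node stores, then the parity checks, and finally retrieval and repair.

\subsection{Contents of a Node}

Let $\F=GF(q)$ with $q\ge n$, and fix distinct elements $\lambda_1,\dots,\lambda_n\in\F$. For each \emph{level} $j\in\{0,\dots,r-1\}$ and each node $i$, let
\[
\bv_i^{(j)}\triangleq(1,\lambda_i,\dots,\lambda_i^{d+j-1})\in\F^{d+j}.
\]
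Any $d+j$ of these vectors form a basis of $\F^{d+j}$.

For each level $j$, node $a$ stores an alternating $(w-1)$-linear form $\Phi_{a,j}$ on $\F^{d+j}$. Such a form is specified by its values on the $\binom{d+j}{w-1}$ increasing tuples of vectors from a basis. The node therefore stores
\begin{equation}\label{eq:storage}
\sum_{j=0}^{r-1}\binom{d+j}{w-1}=\binom{d+r}{w}-\binom dw=\alpha_w
\end{equation}
symbols of $\F$. For $S=\{i_1<\dots<i_{w-1}\}\subseteq\mN$ and a form $\Phi$ of level $j$, write
\[
\Phi(S)\triangleq\Phi\big(\bv^{(j)}_{i_1},\dots,\bv^{(j)}_{i_{w-1}}\big).
\]
We need two properties of a form $\Phi$ of level $j$.

\begin{itemize}
\item[(P1)] If $P\subseteq\mN$ has $d+j$ elements and $\Phi(S)=0$ for all $(w-1)$-sets $S\subseteq P$, then $\Phi=0$.
\item[(P2)] If $|\mR|=r$, then all the values $\Phi(S)$ with $S\cap\mR\ne\emptyset$ are fixed linear combinations of $\binom{d+j}{w-1}-\binom{d+j-r}{w-1}$ values of $\Phi$.
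\end{itemize}

Property (P1) holds because the vectors indexed by $P$ form a basis. For (P2), extend the $r$ vectors indexed by $\mR$ to a basis, and expand $\Phi(S)$ by multilinearity. Only tuples of basis vectors that contain one of these $r$ vectors appear, and their number is the one stated. This is the count used for multiple failures in~\cite{determinant}.

\subsection{Twisted Parity Checks}

To each node $a$ and level $j$ we assign a \emph{twisting vector} $\bu_{a,j}\in\F^r$. The contribution of node $a$ to a layer $T\ni a$ is
\begin{equation}
\bc_a(T)\triangleq\sum_{j=0}^{r-1}\Phi_{a,j}(T\setminus\{a\})\,\bu_{a,j}\in\F^r .
\end{equation}
Let $\mC$ be the space of all node contents that satisfy
\begin{equation}\label{eq:checks}
\sum_{a\in T}\bc_a(T)=\boldsymbol 0\qquad\text{for every layer }T .
\end{equation}

For an $r$-set $\mR$, let $L_\mR$ be the linear map that sends the contents of the nodes in $\mR$ to
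\[
\Big(\sum_{a\in T\cap\mR}\bc_a(T)\Big)_{T:\,T\cap\mR\ne\emptyset}.
\]
By~\eqref{eq:storage}, its domain has dimension $r\alpha_w$. Exactly $\alpha_w$ layers meet $\mR$, so its target has the same dimension. This equality is the reason for using the $r$ levels $d,d+1,\dots,d+r-1$. Lemma~\ref{le:twist} in Appendix~\ref{app:twist} shows that the twisting vectors can be chosen to make every $L_\mR$ invertible. We call the resulting code a \emph{twisted layered code}.

\subsection{Achievability}

\begin{myth}\label{th:code}
Let $r<k\le d$, $n=d+r$ and $2\le w\le d+1$. There is a linear exact-repair code with parameters $(B_w,\alpha_w,\beta_w)$ over $GF(q)$ whenever
\[
q>\max\Big\{n,\ \alpha_w\binom{n-1}{r-1},\ \binom nk\Big\}.
\]
If $r=2$ and $k=d$, the code is explicit and $q\ge n$ suffices.
\end{myth}

\begin{proof}
Choose the twisting vectors by Lemma~\ref{le:twist}.

We first show that every element of $\mC$ can be repaired. Suppose the nodes in $\mR$ fail. Helper $h$ has to convey $\bc_h(T)$ for all layers $T\ni h$ that meet $\mR$. For these layers $T\setminus\{h\}$ meets $\mR$. By (P2), it suffices to broadcast
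\[
\sum_{j=0}^{r-1}\left[\binom{d+j}{w-1}-\binom{d+j-r}{w-1}\right]
=\alpha_w-\binom dw+\binom{d-r}{w}=\beta_w
\]
symbols. Every surviving node is a helper. By~\eqref{eq:checks}, each newcomer can thus compute
\[
\sum_{a\in T\cap\mR}\bc_a(T)=-\sum_{h\in T\setminus\mR}\bc_h(T)
\]
for every layer $T$ that meets $\mR$. Inverting $L_\mR$ gives the lost contents.

Next, let $\mK$ be a set of $k$ nodes. We claim that the projection of $\mC$ onto $\mK$ has dimension at least $B_w$. The layers inside $\mK$ impose $r\binom kw$ linear equations on the $k\alpha_w$ symbols in $\mK$. It is enough to show that each solution extends to an element of $\mC$.

Start with zero contents outside $\mK$. Let $T$ be a layer not contained in $\mK$. Since $n-k\ge r$, some $r$-set $\mR\subseteq\mN\setminus\mK$ meets $T$. The map $L_\mR$ is onto, and the nodes of $\mR$ do not contribute to layers disjoint from $\mR$. By changing the contents of $\mR$, we can therefore give the left side of~\eqref{eq:checks} any value at $T$ and leave it unchanged at every other layer. Doing this for each such $T$ proves the claim.

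Finally, we map the file bijectively onto a $B_w$-dimensional subspace $\mathcal D\subseteq\mC$ on which all these projections are injective. If $k=d$, any such subspace will do, because repair shows that $k$ nodes determine the others. In general, let $\mC_\mK$ be the kernel of the projection onto $\mK$. It has codimension at least $B_w$ in $\mC$. Suppose that $\mathcal D$ has dimension less than $B_w$ and meets every $\mC_\mK$ trivially. Then the spaces $\mathcal D+\mC_\mK$ are proper subspaces of $\mC$. There are fewer than $q$ of them, so some vector of $\mC$ lies outside them all. Adjoining it to $\mathcal D$ keeps the intersections trivial. Starting from $\mathcal D=\{0\}$, we reach dimension $B_w$.
\end{proof}

For $r=1$ and $k=d$, the parameters~\eqref{eq:params} are those of the layered codes~\cite{layered}. For $w=2$,
\[
(B_2,\alpha_2,\beta_2)=\frac r2\,\big(k(2d+r-k),\ 2d+r-1,\ 2r\big),
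\]
which is the MBCR point~\cite{mbcr}. For $k=d$ and $w=k+1$, we have $\beta_w=\alpha_w$ and $B_w=k\alpha_w$, which is the minimum-storage point.

Define
\begin{equation}
\Ctl(\alpha,\beta)\triangleq\max\Big\{\sum_wa_wB_w:\ a_w\ge0,\ \sum_wa_w\alpha_w\le\alpha,\ \sum_wa_w\beta_w\le\beta\Big\}.
\end{equation}
Using $\lfloor\ell a_w\rfloor$ independent copies of the $w$-th code over a common field, and letting $\ell\to\infty$, we obtain $\Ctl\le\Cex$.

\section{Tightness of the Bounds}\label{sec:tight}

From now on $d=k$ and $n=k+r$. We begin with the cases in which the bounds coincide.

\begin{myth}\label{th:exact}
\begin{enumerate}
\item Let $w=k-r+1$. If $\beta\ge(\beta_w/\alpha_w)\,\alpha$, then
\[
\Cex(\alpha,\beta)=\min\{k\alpha,\ (k-r)\alpha+r\beta\}.
\]
\item If $r=2$ and $k$ is even, then
\[
\Cex(k^2,\,4k-4)=\frac{k(k+2)(2k-1)}{3}.
\]
\end{enumerate}
\end{myth}

\begin{proof}
For $w>k-r$ we have $\beta_w=\alpha_w-\binom kw$, and hence $B_w=(k-r)\alpha_w+r\beta_w$. If $\beta_w/\alpha_w\le\beta/\alpha\le1$ with $w=k-r+1$, space sharing between layer sizes $k-r+1$ and $k+1$ attains $(k-r)\alpha+r\beta$. If $\beta\ge\alpha$, layer size $k+1$ attains $k\alpha$. The first statement now follows from~\eqref{eq:cutset}.

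For $r=2$, the parameters~\eqref{eq:params} give $\alpha_3=k^2$, $\beta_3=4k-4$ and $B_3=nk(2k-1)/3$. If $k$ is even, then $N=nk/4$. Theorem~\ref{th:upper} with $s=2$ gives
\[
3\,\Cex(\alpha_3,\beta_3)\le nk^2+nk(k-1)=3B_3 .\qedhere
\]
\end{proof}

To treat the other points, we measure how far each code is from equality in~\eqref{eq:upper}. The redundancy of the $w$-th code is
\[
\rho_w\triangleq n\alpha_w-B_w=r\binom nw .
\]
Let $T$ be a uniformly random layer. Let $x_w=\alpha_w/\binom nw$ be the probability that it meets a given $r$-set, and let $y_w=\beta_w/\binom nw$ be the probability that it meets both of two disjoint $r$-sets. Put
\[
\nu\triangleq n/r,\qquad \sigma_w\triangleq\nu x_w=n\alpha_w/\rho_w .
\]
The slack of the $w$-th code in~\eqref{eq:upper} is
\begin{equation}\label{eq:slack}
\Delta_s(w)\triangleq\binom s2n\alpha_w+N\beta_w-\binom{s+1}2B_w
=\rho_w\left[\binom{s+1}2-s\sigma_w+\frac Nr\,y_w\right].
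\end{equation}
If $(\alpha,\beta)=\sum_wa_w(\alpha_w,\beta_w)$, then Theorem~\ref{th:upper} can be written as
\begin{equation}\label{eq:gap}
\Cex(\alpha,\beta)\le\sum_wa_wB_w+\binom{s+1}2^{-1}\sum_wa_w\Delta_s(w).
\end{equation}

\begin{myth}\label{th:corner}
For $2\le w\le k+1$,
\[
\Big(1-\Big(\frac{wr}{n}\Big)^2\Big)\rho_w\ \le\ n\alpha_w-\Cex(\alpha_w,\beta_w)\ \le\ \rho_w .
\]
\end{myth}

\begin{proof}
The right inequality follows from Theorem~\ref{th:code}. The left one is trivial if $wr\ge n$, so assume $wr<n$. Let $X$ be the number of groups $\mG_1,\dots,\mG_g$ that the random layer $T$ meets.

Let $x'$ be the probability that $T$ meets $\mG_1$. Then $\E X=\sigma_w+x'-(t/r)x_w$. The union bound gives $x'\le tw/n$, and the Bonferroni inequality gives $x_w\ge rw/n-\binom r2(w/n)^2$. Hence
\begin{equation}\label{eq:mean}
\sigma_w\ge\E X-\tfrac12(wr/n)^2 .
\end{equation}

If $T$ meets an $r$-set, it meets a random $t$-subset of that set with probability at least $t/r$. So for all $i<j$, the layer meets both $\mG_i$ and $\mG_j$ with probability at least $|\mG_i|\,y_w/r$. Summing over $i<j$ gives
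\begin{equation}\label{eq:second}
\frac Nr\,y_w\le\E\binom X2 .
\end{equation}

Now take $s=w-1$ in~\eqref{eq:slack}. Since $\binom w2-(w-1)X+\binom X2=\binom{w-X}2$, the bounds~\eqref{eq:mean} and~\eqref{eq:second} give
\begin{equation}\label{eq:collide}
\frac{\Delta_{w-1}(w)}{\rho_w}\le\E\binom{w-X}{2}+\frac{w-1}{2}\Big(\frac{wr}n\Big)^2 .
\end{equation}

Draw the nodes of $T$ one at a time. Let $I_i=1$ if the $i$-th node falls in a group that has already been met, and $I_i=0$ otherwise. Then $w-X=\sum_iI_i$. Given the earlier draws, $I_i=1$ has probability at most
\[
\frac{(i-1)(r-1)}{n-i+1}\le\frac{(i-1)r}{n},
\]
because $n-i+1>n-n/r$. Therefore
\[
\E\binom{w-X}2=\sum_{i<j}\E[I_iI_j]\le\frac12\left(\binom w2\frac rn\right)^2=\frac{(w-1)^2}{8}\Big(\frac{wr}n\Big)^2 .
\]
Substituting in~\eqref{eq:collide} and then in~\eqref{eq:gap}, we obtain
\[
\Cex(\alpha_w,\beta_w)-B_w\le\frac{w+3}{4w}\Big(\frac{wr}n\Big)^2\rho_w\le\Big(\frac{wr}n\Big)^2\rho_w .\qedhere
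\]
\end{proof}

The next theorem covers the whole curve. Its error term is relative to the redundancy, so it stays informative near the minimum-storage point, where the redundancy can be a small fraction of the file.

\begin{myth}\label{th:whole}
For all $\alpha,\beta>0$,
\[
\Big(1-\frac{4r}{n}\Big)\big(n\alpha-\Ctl(\alpha,\beta)\big)\ \le\ n\alpha-\Cex(\alpha,\beta)\ \le\ n\alpha-\Ctl(\alpha,\beta).
\]
\end{myth}

\begin{proof}
Only the left inequality needs proof, and it is trivial unless $\nu\ge4$. Since $1-4/\nu\ge0$, it suffices to find $B^*\le\Ctl(\alpha,\beta)$ such that
\begin{equation}\label{eq:goal}
\Cex(\alpha,\beta)\le B^*+\frac4\nu\,(n\alpha-B^*).
\end{equation}

First, we bound the slack of a single code. Fix $w$ and drop it from the subscripts. Let
\[
p_1\triangleq\binom kw\Big/\binom nw=1-x,\qquad p_2\triangleq\binom{k-r}w\Big/\binom nw,
\]
so that $y=x^2-(p_1^2-p_2)$. If $w\le k-r$, Bernoulli's inequality with exponent $(n-i)/(k-i)\ge n/k$ gives
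\[
\frac{p_2}{p_1}=\prod_{i=0}^{w-1}\Big(1-\frac r{k-i}\Big)\le\prod_{i=0}^{w-1}\Big(1-\frac r{n-i}\Big)^{n/k}=p_1^{\,1+r/k}.
\]
Also $p_1^{r/k}=(1-x)^{r/k}\le1-xr/k$, and $k/r=\nu-1$. Hence $p_2\le p_1^2\big(1-x/(\nu-1)\big)$. This also holds for $w>k-r$, where $p_2=0$. It follows that $y\le x^2=\sigma^2/\nu^2$, and that
\[
\nu(\nu-1)y\le\nu(\nu-1)x^2-\nu x(1-x)^2\le\sigma^2-\sigma+\frac{\sigma^2}\nu .
\]
By~\eqref{eq:N}, $2N/r\le\nu(\nu-1)+\frac14$. Since $\nu\ge4$, the expression~\eqref{eq:slack} gives
\begin{equation}\label{eq:slackbound}
\frac{2\Delta_s(w)}{\rho_w}\le(\sigma_w-s)(\sigma_w-s-1)+\frac{17}{16}\cdot\frac{\sigma_w^2}{\nu}.
\end{equation}

Second, we choose one value of $s$ for two consecutive layer sizes. Let $2\le w\le k$ and $s=\lceil\sigma_w\rceil$. We have $x_{w+1}-x_w=(1-x_w)\,r/(n-w)$. Moreover $1-x_w\le(n-w)/n$, since a layer that avoids an $r$-set avoids a given node of it. Thus
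\begin{equation}\label{eq:steps}
\sigma_w\le\sigma_{w+1}\le\sigma_w+1\le s+1 .
\end{equation}
As $\sigma_2=(2k+r-1)/(n-1)>1$, we have $s\ge2$. The union bound gives $\sigma_w\le w$, so $s\le w$. We claim that
\begin{equation}\label{eq:round}
s-\sigma_w\le\sigma_w^2/\nu .
\end{equation}
If $x_w\ge\frac12$, the right side equals $\nu x_w^2\ge1$, and the claim is clear. If $x_w<\frac12$, then $1-x_w\le(1-1/\nu)^w\le e^{-w/\nu}$ gives
\[
s\le w\le-\nu\ln(1-x_w)\le\nu(x_w+x_w^2)=\sigma_w+\sigma_w^2/\nu .
\]

Let $w'\in\{w,w+1\}$. The product $(\sigma_{w'}-s)(\sigma_{w'}-s-1)$ is at most $0$ if $\sigma_{w'}\ge s$, and at most $2(s-\sigma_w)$ otherwise. By~\eqref{eq:round}, it is at most $2s^2/\nu$ in both cases. Together with~\eqref{eq:slackbound} and~\eqref{eq:steps}, this yields
\begin{equation}\label{eq:pair}
\binom{s+1}2^{-1}\Delta_s(w')\le\frac{\rho_{w'}}\nu\left[\frac{2s}{s+1}+\frac{17}{16}\cdot\frac{s+1}s\right]\le\frac{4\rho_{w'}}{\nu}.
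\end{equation}

Finally, we consider three ranges of $\beta/\alpha$. Suppose $\beta_2/\alpha_2\le\beta/\alpha\le1$. Since $\beta_{k+1}=\alpha_{k+1}$, there are a layer size $w$ and numbers $a,b\ge0$ with
\[
(\alpha,\beta)=a(\alpha_w,\beta_w)+b(\alpha_{w+1},\beta_{w+1}).
\]
Take $B^*=aB_w+bB_{w+1}$. Then $n\alpha-B^*=a\rho_w+b\rho_{w+1}$, and~\eqref{eq:goal} follows from~\eqref{eq:gap} and~\eqref{eq:pair}.

If $\beta>\alpha$, take $B^*=k\alpha$ and use~\eqref{eq:cutset}.

If $\beta/\alpha<\beta_2/\alpha_2$, take $B^*=\beta B_2/\beta_2=\beta kn/(2r)$. Theorem~\ref{th:upper} with $s=1$ gives
\[
\Cex(\alpha,\beta)\le N\beta\le B^*\Big(1+\frac{r^2}{4kn}\Big).
\]
Since $n\alpha_2\ge2B_2$, we have $B^*\le n\alpha-B^*$, and~\eqref{eq:goal} holds again.
\end{proof}

\section{Comparison with Existing Codes}\label{sec:compare}

We compare the new codes with the two earlier interior families for $d=k$. The codes of~\cite{zw18}, with layer size $\ell\in\{r+1,\dots,n\}$, have parameters proportional to
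\begin{equation}\label{eq:zw}
(B,\alpha,\beta)=\Big(\ell-r,\ \frac\ell n,\ \frac{\ell(\ell-1)}{n(n-1)}\Big).
\end{equation}
The determinant code of mode $m\in\{1,\dots,k\}$, with the centralized repair procedure of~\cite{determinant}, has
\begin{equation}\label{eq:det}
B=m\binom{k+1}{m+1},\qquad\alpha=\binom km,\qquad
\beta=\frac mk\left[\binom{k+1}{m+1}-\binom{k-r+1}{m+1}\right].
\end{equation}

Table~\ref{tab:example} lists the twisted layered codes for the example of the introduction. Five of the six are exactly optimal. For these system parameters, the MBCR point and all the points~\eqref{eq:zw} and~\eqref{eq:det} satisfy $5B\le12\alpha+21\beta$. Equality holds for the MBCR point and for $\ell=5$. At $(\alpha,\beta)=(36,20)$, space sharing among them therefore gives $170.4$, whereas the capacity is $176$.

\begin{table}[htbp]
\renewcommand{\arraystretch}{1.2}
\caption{Twisted layered codes for $n=8$, $k=d=6$, $r=2$}\label{tab:example}
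\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$w$ & $\alpha_w$ & $\beta_w$ & File size $B_w$ & Upper bound~\eqref{eq:upper} & Functional repair~\eqref{eq:functional}\\ \hline
2 & 13 & 4 & 48 & 48 & 48\\ \hline
3 & 36 & 20 & 176 & 176 & 184\\ \hline
4 & 55 & 41 & 300 & 302 & 302\\ \hline
5 & 50 & 44 & 288 & 288 & 288\\ \hline
6 & 27 & 26 & 160 & 160 & 160\\ \hline
7 & 8 & 8 & 48 & 48 & 48\\ \hline
\end{tabular}
\end{table}

The gap between the two kinds of repair persists in large systems. At the point of Theorem~\ref{th:exact}(2), the functional-repair capacity~\eqref{eq:functional} is asymptotic to $3k^3/4$, and the exact-repair capacity to $2k^3/3$. Exact repair thus costs one ninth of the file size in the limit.

Next, fix $r$ and $w$ and let $k$ grow. Inclusion--exclusion gives $\sigma_w=w-\binom w2(r-1)/n+O(n^{-2})$. By Theorem~\ref{th:corner},
\begin{equation}\label{eq:expansion}
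\frac{\Cex(\alpha_w,\beta_w)}{n\alpha_w}=\Big(1-\frac1w\Big)\Big(1-\frac{r-1}{2n}\Big)+O(n^{-2}),
\end{equation}
and the twisted layered code attains both terms. The determinant code with $m=w-1$ has
\[
\frac{B}{n\alpha}=\Big(1-\frac1w\Big)\Big(1-\frac{r-1}{n}\Big).
\]
For both codes,
\[
\frac\beta\alpha=\frac{(w-1)r}{k}\Big(1-\frac{(w-1)(r-1)}{2k}\Big)+O(k^{-3}).
\]
So the new codes halve the first-order loss of the determinant codes, and~\eqref{eq:expansion} shows that the remaining half is unavoidable. The codes~\eqref{eq:zw} reach the rate $1-1/w$ at $\ell=rw$. Their ratio $\beta/\alpha$ is then larger by a factor that tends to $(rw-1)/(rw-r)$.

Now consider the segment of the functional-repair curve next to the minimum-storage point. The code~\eqref{eq:zw} with $\ell=n-1$ attains it for $\beta/\alpha\ge1-1/(n-1)$, a range that shrinks as the system grows. When $k=r+2$, Theorem~\ref{th:exact}(1) attains it for
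\[
\frac\beta\alpha\ge1-\frac{k}{7k-12},
\]
a range that contains $[6/7,1]$ for every $r$. The new codes are not better everywhere, however. In the system of Table~\ref{tab:example}, the code with $\ell=7$ reaches $\beta/\alpha=6/7$ on this segment, while ours reach $22/25$.

Lastly, our upper bound also applies to exact cooperative repair. If each helper sends $\beta_1$ packets to each newcomer, it can broadcast all $r\beta_1$ of them instead, and each newcomer can then simulate the exchange phase. Theorem~\ref{th:upper} thus holds with $\beta=r\beta_1$, however much the newcomers exchange.

\section{Conclusions}\label{sec:conclu}

We have constructed exact-repair codes for broadcast repair along the whole tradeoff curve, for all $r<k\le d$ and $n=d+r$. For $d=k$, they determine the minimum redundancy of arbitrary codes within a factor $1-4r/n$ everywhere. At their operating points with fixed $r$ and $w$, they give the first two terms of the asymptotic expansion of the capacity. They give the capacity exactly in the cases of Theorem~\ref{th:exact}.

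The exact curve remains open. The quantities $x_w$ and $y_w$ are the density of a union of $w$ stars among the $r$-subsets of $\mN$, and the density of disjoint pairs within that union. For large $n$, unions of a fixed number of stars minimize the number of disjoint pairs among families of their size~\cite{dgs}. This suggests that twisted layered codes are exactly optimal for fixed $r$ and $w$ when $k$ is large, but we have not proved it. It is also open whether the same parameters can be achieved when $n>d+r$, and whether small fields suffice when $r\ge3$.

\appendices

\section{}\label{app:tian}

The following lemma and its proof are due to Tian~\cite{tian26}, whose first step builds on~\cite{duursma}. We include the proof to make clear that only the hypotheses below are used. We write $Z_{>i}\triangleq(Z_{i+1},\dots,Z_g)$.

\begin{myle}\label{le:tian}
Let $Z=(Z_1,\dots,Z_g)$ be a finite random vector. For $i<j$, let $S_{ij}$ be a function of $Z_i$. Suppose that every $Z_j$ is a function of $Z_{>j}$ and $S_{1j},\dots,S_{j-1,j}$. Let $M=H(Z)$, $A=\sum_iH(Z_i)$ and $D=\sum_{i<j}H(S_{ij})$. Then for every integer $s\ge1$,
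\[
\binom{s+1}2M\le\binom s2A+D .
\]
\end{myle}

\begin{proof}
By the hypothesis and the chain rule,
\[
H(Z_j\mid Z_{>j})=\sum_{i<j}I\big(Z_j;S_{ij}\mid Z_{>j},S_{i+1,j},\dots,S_{j-1,j}\big)\le\sum_{i<j}I(S_{ij};Z_{>i}).
\]
The inequality holds because every variable in the $i$-th term other than $S_{ij}$ is a function of $Z_{>i}$. Summing over $j$ gives
\begin{equation}\label{eq:ordered}
M\le\sum_{i<j}I(S_{ij};Z_{>i})=D-\sum_{i<j}H(S_{ij}\mid Z_{>i}).
\end{equation}
This proves the case $s=1$.

Assume that the lemma holds for $s$ and for all distributions. Given $Z$, draw $Y_1,\dots,Y_g$ independently, with $Y_i$ following the conditional law of $Z_{>i}$ given $Z_i$. Then $(Z_i,Y_i)$ has the same law as $(Z_i,Z_{>i})$. Let $M'$, $A'$ and $D'$ be defined like $M$, $A$ and $D$, with all entropies conditioned on $Y=(Y_1,\dots,Y_g)$. Using~\eqref{eq:ordered} for the second line, we have
\begin{align*}
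A'&\le\sum_iH(Z_i\mid Z_{>i})=M,\\
D'&\le\sum_{i<j}H(S_{ij}\mid Z_{>i})\le D-M,\\
M-M'=I(Z;Y)&\le\sum_i\big[H(Y_i)-H(Y_i\mid Z_i)\big]=\sum_iI(Z_i;Z_{>i})=A-M .
\end{align*}
Conditioning on a value of $Y$ can only shrink the support of $Z$, so the hypotheses still hold. Applying the case $s$ to each conditional law and averaging gives
\[
\binom{s+1}2(2M-A)\le\binom{s+1}2M'\le\binom s2A'+D'\le\binom s2M+D-M .
\]
Since $2\binom{s+1}2-\binom s2+1=\binom{s+2}2$, this is the case $s+1$.
\end{proof}

\section{}\label{app:twist}

\begin{myle}\label{le:twist}
If $q\ge n$ and $q>\alpha_w\binom{n-1}{r-1}$, the twisting vectors can be chosen so that $L_\mR$ is invertible for every $r$-set $\mR$. If $r=2$, then $\bu_{a,0}=(0,1)$ and $\bu_{a,1}=(1,\lambda_a)$ is such a choice for every $q\ge n$.
\end{myle}

\begin{proof}
Regard the coordinates of the twisting vectors as indeterminates. We first show that each polynomial $\det L_\mR$ is nonzero, by giving one substitution that makes $L_\mR$ injective. The substitution may depend on $\mR$.

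Write $\mR=\{f_0,\dots,f_{r-1}\}$ and $\mH=\mN\setminus\mR$. Index the coordinates of $\F^r$ by $0,\dots,r-1$. Let $\bu_{f_i,j}$ be the unit vector in coordinate $i+j \bmod r$. Each form $\Phi_{f_i,j}$ now affects exactly one coordinate, and each coordinate is affected by one form from every level and one form from every node of $\mR$.

Take an element of the kernel of $L_\mR$ and fix a coordinate. Let $\Phi_j$ be the form of level $j$ that affects this coordinate, and let $a_j$ be the node that stores it. Then $\mR=\{a_0,\dots,a_{r-1}\}$, and
\begin{equation}\label{eq:kernel}
\sum_{j:\ a_j\in T}\Phi_j(T\setminus\{a_j\})=0\qquad\text{for every layer }T .
\end{equation}
We show that $\Phi_j=0$ by induction on $j$. Suppose that $\Phi_l=0$ for all $l<j$. The set $P=\mH\cup\{a_0,\dots,a_{j-1}\}$ has $d+j$ elements. For a $(w-1)$-set $S\subseteq P$, apply~\eqref{eq:kernel} to $T=S\cup\{a_j\}$. The terms of lower level vanish, and no node $a_l$ with $l>j$ belongs to $T$. Hence $\Phi_j(S)=0$, and (P1) gives $\Phi_j=0$. The same holds in every coordinate, so the kernel is trivial.

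It follows that $\prod_\mR\det L_\mR$ is a nonzero polynomial. A coordinate of $\bu_{a,j}$ occurs only in the $\binom{n-1}{r-1}$ matrices $L_\mR$ with $a\in\mR$. In each of them it occurs linearly, in at most $\alpha_w$ columns. The product therefore has degree less than $q$ in each indeterminate, and so it is nonzero at some point with coordinates in $\F$.

Now let $r=2$, use the stated vectors, and take an element of the kernel of $L_\mR$ with $\mR=\{a,b\}$. The vectors $\bu_{a,0}$ and $\bu_{a,1}$ are independent. The layers that contain $a$ but not $b$ thus give $\Phi_{a,0}(S)=\Phi_{a,1}(S)=0$ for all $S\subseteq\mH$. By (P1), $\Phi_{a,0}=0$. The same argument applies to $b$. A layer $T$ that contains both nodes then gives
\[
\Phi_{a,1}(T\setminus\{a\})\,(1,\lambda_a)+\Phi_{b,1}(T\setminus\{b\})\,(1,\lambda_b)=\boldsymbol 0 .
\]
Both coefficients vanish, because $\lambda_a\ne\lambda_b$. Hence $\Phi_{a,1}(S)=0$ for all $S\subseteq\mN\setminus\{a\}$, a set of $d+1$ nodes. By (P1), $\Phi_{a,1}=0$, and likewise $\Phi_{b,1}=0$.
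\end{proof}

\end{document}
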